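\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Short proofs for distance energies]{Short Proofs for Distance Energies on Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho$ be the geodesic distance on a flat torus of dimension at least two. Zhou showed that, for every $\alpha>0$, each Voronoi facet produces positive Fourier coefficients of $\rho^\alpha$ with an explicit asymptotic. Zhou also found all maximizers of $\iint\rho^\alpha\,d\mu\,d\mu$, $\alpha\geq1$, on rectangular tori and on the regular hexagonal torus. We give short, self-contained proofs of these theorems at full strength. The asymptotic follows from Green's identity and the Riemann--Lebesgue lemma on a line. On a rectangular torus, random rounding reduces all exponents at once to the vertices of a box. On the hexagonal torus, we construct a piecewise cubic positive-definite function whose comparison with the distance is a one-line identity.
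\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $\Lambda\subset\R^d$ of full rank, $d\geq2$. The torus $T_\Lambda=\R^d/\Lambda$ carries the distance $\rho(x,y)=\min_{\lambda\in\Lambda}|x-y-\lambda|$ and the Haar probability measure $m$. For $\alpha>0$ put
\[
 K_\alpha(x)=\rho(x,0)^\alpha,\qquad
 I_\alpha(\mu)=\iint\rho(x,y)^\alpha\,d\mu(x)\,d\mu(y).
\]
Zhou \cite{Zhou} studied the signs of the Fourier coefficients of $K_\alpha$ and the probability measures that maximize $I_\alpha$. All the results stated in this introduction appear in that paper. Our contribution is to simplify their proofs, and no result of \cite{Zhou} is used below.

Write $V$ for the Voronoi cell of the origin, $|V|$ for its volume, and $\Lambda^*$ for the dual lattice. Call $v\in\Lambda\setminus\{0\}$ \emph{Voronoi relevant} when $F_v=\{x\in V:x\cdot v=|v|^2/2\}$ has dimension $d-1$. The main theorem reads as follows.

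\begin{theorem}[Fourier asymptotics along a facet normal]\label{thm:fourier}
For each $\alpha>0$ and each Voronoi relevant $v$, one can find $t_j\to\infty$ and $\xi_j\in2\Lambda^*$ with $|\xi_j-t_jv|\to0$. Along any such sequence,
\[
 (2\pi|\xi_j|)^2\,\widehat K_\alpha(\xi_j)\longrightarrow
 C_v:=\frac{\alpha|v|}{|V|}\int_{F_v}|x|^{\alpha-2}\,dS(x)>0 .
\]
Hence $\widehat K_\alpha(\xi_j)$ is eventually positive.
\end{theorem}

Zhou's proof computes the distributional Hessian of $K_\alpha$ and evaluates it in the moving direction $\xi_j/|\xi_j|$. This leaves a volume integral and several facet integrals, whose amplitudes depend on $j$ and which are estimated separately. We retain two ideas from that proof: the facets supply the main term, and even frequencies fix its phase. Using the Laplacian, however, we express $(2\pi|\xi|)^2\widehat K_\alpha(\xi)$ through a single measure that does not depend on $\xi$. The transform of this measure is Lipschitz, so it need only be examined on the line $\R v$. There it is the transform of two atoms and an integrable function.

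A metric space has \emph{$p$-negative type} if $\sum_{j,k}c_jc_k\rho(x_j,x_k)^p\leq0$ for all finite families of points and all real weights of sum zero. The supremum of such $p>0$, taken to be $0$ if there are none, is denoted by $\wp$. It equals the generalized roundness $\operatorname{gr}$ of the space \cite{LTW}.

\begin{corollary}[Negative type and Haar instability]\label{cor:negative}
We have $\wp(T_\Lambda)=\operatorname{gr}(T_\Lambda)=0$. Moreover, for every $\alpha>0$, there are smooth probability densities $f$, arbitrarily close to $1$ in the uniform norm, with $I_\alpha(fm)>I_\alpha(m)$.
\end{corollary}

The first assertion can also be deduced from Venet's earlier theorem on cylinders \cite{Venet}; see \cite[Remark~4.4]{Zhou}.

We turn to exact maximizers, always among Borel probability measures. For $L_1,\dots,L_d>0$ set
\[
 T_{\mathbf L}=\prod_{i=1}^d\R/2L_i\Z,\qquad
 H_2=\prod_{i=1}^d\{0,L_i\},\qquad D^2=\sum_{i=1}^dL_i^2 .
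\]
A measure on a coset of $H_2$ is \emph{balanced} if each coordinate takes each of its two values with probability $1/2$.

\begin{theorem}[Rectangular tori]\label{thm:rect}
On $T_{\mathbf L}$ with $d\geq2$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] For $1\leq\alpha<2$, the maximum of $I_\alpha$ is $2^{-d}\sum_{\varepsilon\in\{0,1\}^d}\bigl(\sum_i\varepsilon_iL_i^2\bigr)^{\alpha/2}$. It is attained exactly by the uniform measures on cosets of $H_2$.
\item[\textup{(ii)}] For $\alpha=2$, the maximum is $D^2/2$. It is attained exactly by the balanced measures on cosets of $H_2$.
\item[\textup{(iii)}] For $\alpha>2$, the maximum is $D^\alpha/2$. It is attained exactly by the measures $\frac12(\delta_x+\delta_{x+(L_1,\dots,L_d)})$.
\end{enumerate}
\end{theorem}

For equal side lengths, (ii) and (iii) are due to Damelin and Nathe \cite[Theorem~5.1]{DN}. In \cite{Zhou}, part (i) is derived from a multilinear majorant, a Bernstein integral and Fourier series of product kernels, and the other parts are treated separately. We observe that the same majorant is an average over maps $T_{\mathbf L}\to H_2$. This reduces all three parts to a finite Euclidean problem.

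Finally, let $T_{\mathrm{hex}}=\R^2/(\Z e_1+\Z e_2)$, where $e_1,e_2$ are unit vectors with $e_1\cdot e_2=1/2$. The point $q=(e_1+e_2)/3$ generates a subgroup $H_3$ of order three.

\begin{theorem}[Hexagonal torus]\label{thm:hex}
For $\alpha\geq1$, the maximum of $I_\alpha$ on $T_{\mathrm{hex}}$ is $\frac23\,3^{-\alpha/2}$. It is attained exactly by the uniform measures on cosets of $H_3$.
\end{theorem}

This theorem has the longest proof in \cite{Zhou}. A positive-definite function is compared there with the distance by splitting a triangle into three regions and proving different trigonometric estimates on each. We keep the strategy and the coordinates on the triangle, but use a different function $g$, which is a cubic polynomial on the triangle. If $r=\sqrt3\,\rho(\cdot,0)$ and $a$ is the barycentric coordinate of the origin, the entire comparison is
\[
 2\bigl(\tfrac23-g-r\bigr)=(1-r)^2-a^2+ar^2\geq0,
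 \qquad\text{since }0\leq a\leq1-r .
\]

The tools are classical. Passing from the Fourier transform of a convex body to boundary integrals is standard; see Herz \cite{Herz}. The singular part of the second derivatives of a Riemannian distance is described in \cite{MMU}. Cutting by random half-circles is the one-dimensional case of the hemisphere argument used in \cite{GW,BDM}. The finite Euclidean problem is solved by the method of Schoenberg \cite{Schoenberg} and Bj\"orck \cite{Bjorck}. Bounding an energy by a positive-definite auxiliary function is the linear programming method of Delsarte and Yudin \cite{Delsarte,Yudin}.

Section~\ref{sec:prelim} collects notation and elementary facts. Theorem~\ref{thm:fourier} is proved in Section~\ref{sec:fourier}, and its corollary in Section~\ref{sec:negative}. Sections~\ref{sec:rect} and~\ref{sec:hex} treat the rectangular and hexagonal tori, and each depends only on Section~\ref{sec:prelim}.

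\section{Voronoi Cells and Energies}\label{sec:prelim}

The cell $V=\{x:2x\cdot\lambda\leq|\lambda|^2\text{ for all }\lambda\in\Lambda\}$ is a convex polytope, symmetric about $0$, and a fundamental domain for $\Lambda$ up to a null set. On it $\rho(x,0)=|x|$. Its facets are the sets $F_w$ with $w$ Voronoi relevant, and $F_w$ has outer unit normal $w/|w|$. The map $x\mapsto x-w$ sends $F_w$ onto $F_{-w}$ and preserves $|x|$ there.

For $\xi\in\Lambda^*$ let $\varphi_\xi(x)=\cos(2\pi\xi\cdot x)$. A continuous real even function $k$ on $T_\Lambda$ has Fourier coefficients
\[
 \widehat k(\xi)=\int k\varphi_\xi\,dm=\frac1{|V|}\int_Vk\varphi_\xi\,dx .
\]
For a finite signed measure $\nu$ write $\E_k(\nu)=\iint k(x-y)\,d\nu(x)\,d\nu(y)$, so that $I_\alpha=\E_{K_\alpha}$. We use three elementary facts.

First, $k*\varphi_\xi=\widehat k(\xi)\varphi_\xi$. For $\xi\neq0$ and real $s,t$, this gives
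\begin{equation}\label{eq:mode}
 \E_k\bigl((s+t\varphi_\xi)m\bigr)=s^2\,\widehat k(0)+\tfrac12t^2\,\widehat k(\xi).
\end{equation}
Second, if $k=\re\sum_nc_n\chi_n$ with characters $\chi_n$ and summable coefficients $c_n\geq0$, then
\begin{equation}\label{eq:pd}
 \E_k(\nu)=\sum_nc_n\Bigl|\int\chi_n\,d\nu\Bigr|^2\geq0 .
\end{equation}
Third, if $\mu$ is a probability measure, a continuous nonnegative function with zero integral against $\mu\otimes\mu$ vanishes on $\supp\mu\times\supp\mu$.

\section{Green's Identity and Fourier Coefficients}\label{sec:fourier}

Let $f(x)=|x|^\alpha$. We have $\Delta f=\alpha(\alpha+d-2)|x|^{\alpha-2}$, which is integrable on $V$ because $\alpha+d>2$. On $F_w$ the outer normal derivative is $\partial_nf=\frac12\alpha|w||x|^{\alpha-2}$. Thus
\[
 \sigma=\frac1{|V|}\bigl(\partial_nf\,dS|_{\partial V}-\Delta f\,dx|_V\bigr)
\]
is a finite signed measure on $\R^d$ with compact support. Its cosine transform
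\[
 \Psi(\xi)=\int\cos(2\pi\xi\cdot x)\,d\sigma(x),\qquad\xi\in\R^d,
\]
has bounded gradient and is therefore Lipschitz.

\begin{lemma}[Green's identity on the cell]\label{lem:green}
For $\xi\in\Lambda^*$ we have $(2\pi|\xi|)^2\widehat K_\alpha(\xi)=\Psi(\xi)$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_\xi$. Green's identity gives
\[
 \int_V(\varphi\Delta f-f\Delta\varphi)\,dx
 =\int_{\partial V}(\varphi\,\partial_nf-f\,\partial_n\varphi)\,dS .
\]
The origin causes no difficulty: deleting a ball of radius $\varepsilon$ around it adds a boundary term $O(\varepsilon^{\alpha+d-2})$, which tends to $0$. At the points $x\in F_w$ and $x-w\in F_{-w}$, the values of $f$ agree, the values of $\nabla\varphi$ agree, and the normals are opposite. Hence $\int_{\partial V}f\,\partial_n\varphi\,dS=0$. Now substitute $-\Delta\varphi=(2\pi|\xi|)^2\varphi$ and divide by $|V|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
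In the compact group $\R^d/2\Lambda^*$, the multiples of $v$ have a convergent subsequence $n_jv$, with $n_1<n_2<\cdots$. Then $t_j=n_{2j}-n_j\geq j$, and $t_jv\to0$ in this group. This provides the points $\xi_j$.

Push $\sigma$ forward under $x\mapsto x\cdot v$. The facets $F_{\pm v}$ give atoms of mass $C_v/2$ at $\pm|v|^2/2$. The interior of $V$ and the other facets give an absolutely continuous measure, since $x\cdot v$ is a nonconstant affine function on each of them. By the Riemann--Lebesgue lemma on $\R$,
\[
 \Psi(tv)=C_v\cos(\pi t|v|^2)+o(1)\qquad(t\to\infty).
\]
Now let $t_j,\xi_j$ be any sequences as in the statement. Then $t_j|v|^2=\xi_j\cdot v+o(1)$, and $\xi_j\cdot v$ is an even integer. Lemma~\ref{lem:green} and the Lipschitz property yield
\[
 (2\pi|\xi_j|)^2\widehat K_\alpha(\xi_j)=\Psi(\xi_j)=\Psi(t_jv)+o(1)=C_v+o(1).\qedhere
\]
\end{proof}

\begin{remark}[General radial kernels]
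The proof also covers the kernels $\Phi(\rho)$ of \cite[Theorem~3.3]{Zhou}. Let $R=\max_V|x|$. Suppose that $\Phi$ is continuous on $[0,R]$ and $C^1$ on $(0,R]$, that $\Phi'$ is locally absolutely continuous on $(0,R]$, and that
\[
 \int_0^R\bigl(|\Phi''(t)|+|\Phi'(t)|/t\bigr)t^{d-1}\,dt<\infty .
\]
Take $f=\Phi(|x|)$, so that $\sigma$ is again finite. Away from the origin, $f$ is $C^1$ with integrable second derivatives, and Green's identity applies. The small sphere contributes $O(\varepsilon^{d-1}(1+|\Phi'(\varepsilon)|))$. This tends to $0$ along a sequence of radii, since $\int_0^R\varepsilon^{d-1}|\Phi'(\varepsilon)|\,d\varepsilon/\varepsilon<\infty$. The rest is unchanged. The limit is now $|v||V|^{-1}\int_{F_v}\Phi'(|x|)|x|^{-1}\,dS$, which is positive when $\Phi'>0$.
\end{remark}

\section{Negative Type and Perturbations of Haar Measure}\label{sec:negative}

\begin{proof}[Proof of Corollary~\ref{cor:negative}]
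Given $\alpha>0$, Theorem~\ref{thm:fourier} supplies $\xi\neq0$ with $\widehat K_\alpha(\xi)>0$. By \eqref{eq:mode}, the smooth probability densities $1+t\varphi_\xi$, $0<t<1$, all have larger energy than $m$.

Let $m_N$ be the uniform measure on the finite group $N^{-1}\Lambda/\Lambda$. For large $N$ we have $\xi\notin N\Lambda^*$, so the finitely supported measure $\varphi_\xi m_N$ has total mass zero. Its energy is a Riemann sum converging to $I_\alpha(\varphi_\xi m)=\frac12\widehat K_\alpha(\xi)>0$. Thus $\alpha$-negative type fails for every $\alpha>0$.
\end{proof}

\section{Rectangular Tori and Random Rounding}\label{sec:rect}

Write $\rho_i\in[0,L_i]$ for the distance in the $i$th coordinate, so that $\rho^2=\sum_i\rho_i^2$. The subgroup $H_2$ is isometric to the vertex set of the Euclidean box $\prod_i[0,L_i]$, and we identify the two.

\subsection{The vertices of a box}

\begin{lemma}[The finite problem]\label{lem:box}
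Among probability measures $\nu$ on $H_2$, the maximum of $I_\alpha$ is the value given in Theorem~\ref{thm:rect}. The maximizers are the uniform measure if $1\leq\alpha<2$, the balanced measures if $\alpha=2$, and the equally weighted pairs of opposite vertices if $\alpha>2$.
\end{lemma}

\begin{proof}
Suppose $\alpha<2$, and let $u$ be the uniform measure. Its potential $\int|x-y|^\alpha\,du(y)$ is constant on $H_2$, so $I_\alpha(\nu)=I_\alpha(u)+I_\alpha(\tau)$ with $\tau=\nu-u$. By scaling and rotation invariance,
\[
 |z|^\alpha=c\int_{\R^d}(1-\cos\zeta\cdot z)\,|\zeta|^{-d-\alpha}\,d\zeta
\]
for some $c>0$. Since $\tau$ has mass zero,
\[
 I_\alpha(\tau)=-c\int_{\R^d}\Bigl|\sum_{x\in H_2}\tau(\{x\})e^{i\zeta\cdot x}\Bigr|^2|\zeta|^{-d-\alpha}\,d\zeta,
\]
which is negative unless $\tau=0$. The value $I_\alpha(u)$ is the sum in part (i).

For $\alpha=2$, put $p_i=\nu\{x_i=0\}$. Then $I_2(\nu)=\sum_i2p_i(1-p_i)L_i^2\leq D^2/2$, with equality exactly for balanced $\nu$.

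For $\alpha>2$, we have $I_\alpha(\nu)\leq D^{\alpha-2}I_2(\nu)\leq D^\alpha/2$. Equality means that $\nu$ is balanced and that any two distinct atoms are opposite vertices.
\end{proof}

\subsection{Rounding to the vertices}

For $\theta\in T_{\mathbf L}$ define $R_\theta:T_{\mathbf L}\to H_2$ as follows. The $i$th coordinate of $R_\theta x$ is $0$ if $x_i$ lies in the half-circle $\theta_i+[0,L_i)$, and is $L_i$ otherwise.

\begin{lemma}[Rounding inequality]\label{lem:round}
For $\alpha\geq1$ and $x,y\in T_{\mathbf L}$,
\begin{equation}\label{eq:round}
 \rho(x,y)^\alpha\leq\int\rho(R_\theta x,R_\theta y)^\alpha\,dm(\theta),
\end{equation}
and both sides are continuous in $(x,y)$. If equality holds and $x-y\notin H_2$, then $\alpha=1$ and $x,y$ differ in only one coordinate.
\end{lemma}

\begin{proof}
Choose $\theta$ with law $m$, and let $Z_i=|(R_\theta x)_i-(R_\theta y)_i|\in\{0,L_i\}$. These variables are independent. A random half-circle separates $x_i$ from $y_i$ with probability $\rho_i/L_i$, so $\mathbb EZ=(\rho_1,\dots,\rho_d)$. Thus \eqref{eq:round} is Jensen's inequality $|\mathbb EZ|^\alpha\leq\mathbb E|Z|^\alpha$, and its right side is a polynomial in the $\rho_i$.

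If $x-y\notin H_2$, some $Z_i$ is nonconstant. For $\alpha>1$, strict convexity then makes the inequality strict. For $\alpha=1$, equality requires all values of $Z$ to lie on one ray from the origin. If $x_j\neq y_j$ for some $j\neq i$, then $(Z_i,Z_j)$ takes both values $(0,L_j)$ and $(L_i,L_j)$ with positive probability, and this requirement fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Integrating \eqref{eq:round} gives
\[
 I_\alpha(\mu)\leq\int I_\alpha\bigl((R_\theta)_\#\mu\bigr)\,dm(\theta).
\]
Hence the maximum over the torus equals the maximum over $H_2$. By Lemma~\ref{lem:box} and translation invariance, it remains to show that the support $S$ of a maximizer $\mu$ lies in one coset of $H_2$. Equality holds in \eqref{eq:round} throughout $S\times S$, so Lemma~\ref{lem:round} settles the case $\alpha>1$.

For $\alpha=1$ we compare three points, much as in \cite[Lemma~5.3]{Zhou}. For almost every $\theta$, the measure $(R_\theta)_\#\mu$ is a maximizer on $H_2$ and is therefore uniform. In particular, no coordinate is constant on $S$. Suppose that $x,y\in S$ and $x-y\notin H_2$. Then $x,y$ differ in a single coordinate $i$, and $x_i-y_i\notin\{0,L_i\}$. Take $j\neq i$ and $z\in S$ with $z_j\neq x_j=y_j$. After exchanging $x$ and $y$ if necessary, $z_i\neq x_i$. Since $z$ and $x$ differ in two coordinates, $z-x\in H_2$, whence $z_i-y_i\notin\{0,L_i\}$. So $z$ and $y$ differ in two coordinates while $z-y\notin H_2$, contrary to Lemma~\ref{lem:round}.
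\end{proof}

\section{The Hexagonal Torus and a Cubic Certificate}\label{sec:hex}

\subsection{Reduction to a triangle}

We describe the point $x=x_1e_1+x_2e_2$ by the coordinates
\[
 s=(s_1,s_2,s_3)=(x_1-x_2,\ x_1+2x_2,\ -2x_1-x_2).
\]
They satisfy $s_1+s_2+s_3=0$ and $|s|^2=6|x|^2$. The lattice consists of the integer points with $s_1\equiv s_2\equiv s_3\pmod3$. The point $q$ is $(0,1,-1)$, and $H_3$ is the image of the set of all integer points. Permutations of the coordinates and the map $s\mapsto-s$ preserve the lattice, the cell $V$, the group $H_3$ and the function $r=\sqrt3\,\rho(\cdot,0)$. We call their compositions \emph{symmetries}.

The Voronoi inequalities for $\pm(1,1,-2)$ and its permutations give $|s_j|\leq1$ on $V$. Among three real numbers, two are nonnegative or two are nonpositive. Up to a symmetry, every point of the torus therefore has a representative in $V$ of the form
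\begin{equation}\label{eq:triangle}
 s=(b,c,a-1),\qquad a,b,c\geq0,\quad a+b+c=1 .
\end{equation}
At such a point $r^2=|s|^2/2=b^2+bc+c^2$, and so
\begin{equation}\label{eq:ra}
 0\leq r\leq b+c=1-a .
\end{equation}
The point lies in $H_3$ exactly when one of $a,b,c$ equals $1$. In particular, $r\leq1$ everywhere and $r=1$ on $H_3\setminus\{0\}$.

\subsection{The certificate}

Let $\omega=e^{2\pi i/3}$. For real $\lambda$, define a continuous function $\psi_\lambda:\R\to\mathbb C$ by
\[
 \psi_\lambda(t)=1-t+t\omega-\lambda t(1-t)\omega^2\quad(0\leq t\leq1),
 \qquad\psi_\lambda(t+1)=\omega\psi_\lambda(t).
\]
Put $\phi=\psi_0$ and $\psi=\psi_{3/2}$, and set
\[
 g(s)=\frac19\re\sum_{j\neq k}\phi(s_j)\overline{\psi(s_k)},
\]
where the sum runs over the six ordered pairs of distinct indices.

\begin{lemma}[Positive definiteness]\label{lem:pd}
The function $g$ descends to $T_{\mathrm{hex}}$, is invariant under the symmetries, and satisfies $\E_g(\mu)\geq0$ for every probability measure $\mu$.
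\end{lemma}

\begin{proof}
The function $e^{-2\pi it/3}\psi_\lambda(t)$ has period $1$, so we expand $\psi_\lambda$ in the exponentials $e^{i\theta t}$ with $\theta\in\frac{2\pi}3+2\pi\Z$. For these $\theta$ we have $e^{-i\theta}=\omega^2$. The one-sided derivatives on $[0,1]$ satisfy
\[
 \omega^2\psi_\lambda'(1)-\psi_\lambda'(0)=3-\lambda,\qquad
 \int_0^1\psi_\lambda''e^{-i\theta t}\,dt
 =2\lambda\omega^2\,\frac{1-\omega^2}{i\theta}=-\frac{2\sqrt3\,\lambda}{\theta}.
\]
Integrate by parts twice. The first boundary term vanishes, and we obtain
\[
 \int_0^1\psi_\lambda(t)e^{-i\theta t}\,dt=\frac{3-\lambda}{\theta^2}+\frac{2\sqrt3\,\lambda}{\theta^3}.
\]
These coefficients are summable, so the expansion converges uniformly to $\psi_\lambda$. For $\phi$ they equal $3/\theta^2$, and for $\psi$ they equal $\frac3{2\theta^2}(1+2\sqrt3/\theta)$. Both are positive, because a negative $\theta$ satisfies $\theta\leq-4\pi/3<-2\sqrt3$.

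Consequently $g$ is the real part of a summable positive combination of the functions $e^{i(\theta s_j-\theta's_k)}$. At a lattice point each of these equals $\omega^{s_j-s_k}=1$, so each is a character of $T_{\mathrm{hex}}$. Thus $g$ is periodic and even, and \eqref{eq:pd} applies. Invariance under permutations is clear from the definition.
\end{proof}

\begin{proposition}[Comparison with the distance]\label{prop:compare}
We have $r\leq\frac23-g$ on $T_{\mathrm{hex}}$, with equality exactly on $H_3$.
\end{proposition}

\begin{proof}
It suffices to consider the points \eqref{eq:triangle}. There
\begin{align*}
 \phi(s_1)&=1-b+b\omega, & \psi(s_1)&=\phi(s_1)-\tfrac32b(1-b)\omega^2,\\
 \phi(s_2)&=1-c+c\omega, & \psi(s_2)&=\phi(s_2)-\tfrac32c(1-c)\omega^2,\\
 \phi(s_3)&=a+(1-a)\omega^2, & \psi(s_3)&=\phi(s_3)-\tfrac32a(1-a)\omega .
\end{align*}
Put
\[
 \Sigma=a(1-a)+b(1-b)+c(1-c)=2(ab+bc+ca)=2(1-a-r^2).
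\]
For $0\leq t\leq1$ we have $|\phi(t)|^2=1-3t(1-t)$, and hence $\re\phi(t)\overline{\psi(t)}=1-\frac94t(1-t)$. The last product is unchanged when $t$ is shifted by an integer. Together with $1+\omega+\omega^2=0$, this gives
\[
 \sum_j\phi(s_j)=3a,\qquad
 \re\sum_j\psi(s_j)=3a+\tfrac34\Sigma,\qquad
 \re\sum_j\phi(s_j)\overline{\psi(s_j)}=3-\tfrac94\Sigma .
\]
Subtracting the diagonal terms from the product of the sums, we find $9g=3a(3a+\frac34\Sigma)-3+\frac94\Sigma$, that is,
\begin{equation}\label{eq:cubic}
 g=\tfrac16+\tfrac12a^2-\tfrac12(1+a)r^2 .
\end{equation}
Therefore
\[
 2\bigl(\tfrac23-g-r\bigr)=\bigl[(1-r)^2-a^2\bigr]+ar^2 .
\]
Both terms on the right are nonnegative by \eqref{eq:ra}. The first vanishes exactly when $r=b+c$, that is, when $bc=0$. The second vanishes exactly when $a=0$ or $b=c=0$. So equality holds exactly when one of $a,b,c$ equals $1$.
\end{proof}

\subsection{The maximizers}

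\begin{proof}[Proof of Theorem~\ref{thm:hex}]
Since $0\leq r\leq1$ and $\alpha\geq1$, Proposition~\ref{prop:compare} and Lemma~\ref{lem:pd} give
\[
 3^{\alpha/2}I_\alpha(\mu)=\E_{r^\alpha}(\mu)\leq\E_r(\mu)\leq\tfrac23-\E_g(\mu)\leq\tfrac23 .
\]
If equality holds throughout, then $\frac23-g-r$ vanishes at every difference of two points of $\supp\mu$. Hence $\mu$ is carried by a coset of $H_3$. A probability measure with masses $p_0,p_1,p_2$ on such a coset has $\E_{r^\alpha}(\mu)=1-p_0^2-p_1^2-p_2^2$. This equals $2/3$ exactly when all three masses are $1/3$.
\end{proof}

\section{Concluding Remarks}

The choice $\lambda=3/2$ in Section~\ref{sec:hex} is dictated by the edge $a=0$. With $\psi_\lambda$ in place of $\psi$, the certificate equals $-\frac13+\frac19(6-\lambda)bc$ on that edge, where $r=\sqrt{1-bc}$. Letting $bc\to0$ shows that the comparison requires $\lambda\geq3/2$, and the Fourier coefficients are still positive at this value. In terms of the function $h=a+bc/2$ used in \cite{Zhou}, formula \eqref{eq:cubic} reads $g+\frac13=h-\frac12ar^2$.

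Both maximization arguments need $\alpha\geq1$: the rectangular one for Jensen's inequality, and the hexagonal one for $r^\alpha\leq r$. They do not address the range $0<\alpha<1$, which was left open in \cite{Zhou}.

\begin{thebibliography}{MMU14}

\bibitem[BDM18]{BDM}
D.~Bilyk, F.~Dai, and R.~Matzke, \emph{The Stolarsky principle and energy optimization on the sphere}, Constr. Approx. \textbf{48} (2018), 31--60.

\bibitem[Bj\"o56]{Bjorck}
G.~Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. \textbf{3} (1956), 255--269.

\bibitem[Del72]{Delsarte}
P.~Delsarte, \emph{Bounds for unrestricted codes, by linear programming}, Philips Res. Rep. \textbf{27} (1972), 272--289.

\bibitem[DN24]{DN}
S.~B. Damelin and J.~Nathe, \emph{Subharmonic kernels and energy minimizing measures, with applications to the flat torus}, arXiv:2410.01489 (2024).

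\bibitem[GW95]{GW}
M.~X. Goemans and D.~P. Williamson, \emph{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM \textbf{42} (1995), 1115--1145.

\bibitem[Her62]{Herz}
C.~S. Herz, \emph{Fourier transforms related to convex sets}, Ann. of Math. (2) \textbf{75} (1962), 81--92.

\bibitem[LTW97]{LTW}
C.~J. Lennard, A.~M. Tonge, and A.~Weston, \emph{Generalized roundness and negative type}, Michigan Math. J. \textbf{44} (1997), 37--45.

\bibitem[MMU14]{MMU}
C.~Mantegazza, G.~Mascellani, and G.~Uraltsev, \emph{On the distributional Hessian of the distance function}, Pacific J. Math. \textbf{270} (2014), 151--166.

\bibitem[Sch37]{Schoenberg}
I.~J. Schoenberg, \emph{On certain metric spaces arising from Euclidean spaces by a change of metric and their imbedding in Hilbert space}, Ann. of Math. (2) \textbf{38} (1937), 787--793.

\bibitem[Ven19]{Venet}
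N.~Venet, \emph{Nonexistence of fractional Brownian fields indexed by cylinders}, Electron. J. Probab. \textbf{24} (2019); arXiv:1612.05983.

\bibitem[Yud92]{Yudin}
V.~A. Yudin, \emph{Minimum potential energy of a point system of charges}, Diskret. Mat. \textbf{4} (1992), no.~2, 115--121.

\bibitem[Zho26]{Zhou}
Y.~Zhou, \emph{Distance energies and negative type of flat tori}, arXiv:2609.05622 (2026).

\end{thebibliography}

\end{document}
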